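\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{df}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wtm}{\widetilde{\mathfrak{m}}}
\newcommand{\wtG}{\widetilde{G}}
\newcommand{\wtK}{\widetilde{K}}

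\title{A short proof of Fu's embedding of eigenvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fu's theorem that the induction eigenvariety of $\GL_n$ over a CM field is a closed subspace of the middle degree eigenvariety of the quasi-split unitary group in $2n$ variables. The proof needs no theory of derived Jacquet functors and no overconvergent cohomology. Gaussian elimination over an Iwasawa algebra reduces the theorem to a statement about one admissible representation, and that statement follows from a closed range lemma and the Hahn--Banach theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Eigenvarieties interpolate systems of Hecke eigenvalues of finite slope. They can be built from overconvergent cohomology, as in \cite{Urb11} and \cite{Han17}, or by applying the Jacquet functor $J_B$ of \cite{Eme06a} to a completed cohomology group, as in \cite{Eme06b}. Fu \cite{Fu22} introduced a variant of the second construction which starts from a complex computing completed cohomology.

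This article gives a new proof of the main theorem of that paper, \cite[Theorem 1.3, Theorem 7.3]{Fu22}. Let $\wtG$ be the quasi-split unitary group in $2n$ variables attached to a CM extension $F/F^+$. Let $G=\mathrm{Res}_{F/F^+}\GL_n$ be the Levi factor of its Siegel parabolic $P$, and put $d=n^2[F^+:\Q]$. For a Banach representation $\pi$ of $\wtG_p=\wtG(F^+\otimes\Q_p)$, write $\Phi(\pi)=(\pi^{\la})^{N_0}$. This space carries Emerton's Hecke action of a monoid $T^+$ (see \S\ref{notation}).

The analytic part of the proof occupies \S\ref{local} and \S\ref{slope}, and gives the following.

\begin{thm}\label{intro local}
Let $\pi$ be an admissible Banach representation of $\wtG_p$, and let $Q$ be the quotient of $\Phi(\pi)$ by a closed $T^+$-stable subspace. Then the map of finite slope parts $J_B(\pi^{\la})=\Phi(\pi)_{\fs}\to Q_{\fs}$ is surjective, and $Q_{\fs}$ is essentially admissible.
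\end{thm}

In \S\ref{construction} we recall Fu's two eigenvarieties. They depend on compatible tame levels $K^p$ and $\wtK^p$, on a maximal ideal $\m$ of the Hecke algebra of $G$, and on its pullback $\wtm$ under the Satake transform. Each comes from the finite slope part of a certain cohomology space. In \S\ref{application} we show that the space for $\wtG$ has the form $\Phi(\pi)$, and that the space for the induction is a quotient of it. Theorem \ref{intro local} then gives the main result.

\begin{thm}[Fu]\label{main}
Assume that $F^+\neq\Q$ and that $\wtm$ satisfies the hypotheses of \cite[Theorem 1.1]{CS24}. Then there is a closed embedding
\[
\sE^d(\Ind,G,K^p,\m)\hookrightarrow \sE^d_{\wtG}(\wtK^p,\wtm),
\]
compatible with the Hecke operators and with the maps to the character variety of the torus.
\end{thm}

The proof in \cite{Fu22} takes finite slope parts of complexes on which $T^+$ acts only up to homotopy. For this it adapts Emerton's proof of essential admissibility, asserts that the finite slope functor is exact, and commutes that functor with Hausdorff cohomology. It also uses a comparison with overconvergent cohomology, followed by a d\'evissage of the coefficients. None of these steps is needed here, and we take only definitions from \cite{Fu22}. This also repairs the proof, since the exactness statement is false in the generality in which it is made (Remark \ref{counter}).

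The closest later work is that of McDonald \cite[(1) and Lemma 2.24]{McD25}. Building on Fu's derived Jacquet functors, he places the analogous surjection for the whole boundary in a four-term exact sequence. He also notes that the middle degree unitary eigenvariety is Emerton's. We make that identification the starting point, so that Emerton's theorem can be used as it stands.

Our two arithmetic inputs are the ones behind Fu's proof: the vanishing theorem of \cite{CS24} and the description of the boundary in \cite{ACC23}. The idea of using them to lift boundary classes in the middle degree comes from those two papers. We need them only modulo $p$ and at one finite level. Minimal complexes and Hecke idempotents are used as in \cite{KT17} and \cite{GN22}. Lemma \ref{closed range} is a piece of Riesz theory; compare \cite{Ser62}, \cite[\S2]{Eme06a} and \cite{Tar22}. Lemma \ref{compact} is the compactness property of \cite[\S4.2]{Eme06a}, which we prove with the norms of \cite{ST03}, in the spirit of \cite{JN19}.

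\section{Notation}\label{notation}

Let $E$ be a sufficiently large finite extension of $\Q_p$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$. We normalize $|p|=p^{-1}$. The strong dual of $V$ is $V'$, and the unit ball of a normed space $M$ is $M^\circ$. Locally analytic means locally $\Q_p$-analytic.

The group $\wtG$ is defined over $\cO_{F^+}$ by the antidiagonal form with entries $1,\dots,1,-1,\dots,-1$. Let $B=TN$ be its upper triangular Borel subgroup. A subscript $p$ denotes points in $F^+\otimes\Q_p$, and a subscript $0$ denotes points in $\cO_{F^+}\otimes\Z_p$. Put $T^+=\{s\in T_p: sN_0s^{-1}\subset N_0\}$. Fix $t=\mathrm{diag}(t_1,\dots,t_{2n})\in T^+$ with $t_i/t_j\in p(\cO_F\otimes\Z_p)$ for $i<j$. Any sufficiently high power of an element contracting $N_0$ to $1$ will do. Put $Y^+=T_0t^{\Z_{\geq0}}$ and $Y=T_0t^{\Z}$.

For a Banach representation $\pi$ of an open subgroup of $\wtG_p$ containing $N_0$, put $\Phi(\pi)=(\pi^{\la})^{N_0}$. The functor $\Phi$ is additive and commutes with kernels. If $\pi$ is admissible, then $\Phi(\pi)$ is of compact type. If $\pi$ is a representation of $\wtG_p$, then $s\in T^+$ acts on $\Phi(\pi)$ by
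\begin{equation}\label{hecke}
U_s=\frac1{[N_0:sN_0s^{-1}]}\sum_{\nu\in N_0/sN_0s^{-1}}\nu s .
\end{equation}
We write $U=U_t$.

Let $\widehat Y$ and $\widehat T_p$ be the character varieties of $Y$ and $T_p$ over $E$. If $Y^+$ acts by continuous operators on a space $V$ of compact type, its finite slope part $V_{\fs}$ is the space of continuous $Y^+$-equivariant linear maps $\sO(\widehat Y)\to V$. It is again of compact type \cite[\S3.2]{Eme06a}. An action of $T^+$ on $V$ induces an action of $T_p=t^{\Z}T^+$ on $V_{\fs}$.

We use the following standard facts.

\begin{itemize}
\item[(A)] (\cite[\S1]{ST02b}, \cite[\S8, \S16]{Sch02}.) Closed subspaces and Hausdorff quotients of spaces of compact type are of compact type. Continuous surjections between such spaces are open. Such a space $V$ is reflexive, $V'$ is Fr\'echet, and duality exchanges closed subspaces with Hausdorff quotients. A subset of $V$ is bounded if and only if it is equicontinuous on $V'$. A continuous linear map from a Fr\'echet space to $V$ factors continuously through one of the Banach spaces of which $V$ is the inductive limit.

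\item[(B)] (\cite[\S4, Theorem 7.1]{ST03}.) Let $H$ be a uniform pro-$p$ group with ordered basis $g_1,\dots,g_m$, and put $b^\alpha=(g_1-1)^{\alpha_1}\cdots(g_m-1)^{\alpha_m}$. The distribution algebra $D(H)$ consists of the series $\sum c_\alpha b^\alpha$ for which all the norms
\[
\Bigl\|\sum c_\alpha b^\alpha\Bigr\|_r=\sup_\alpha|c_\alpha|r^{|\alpha|}\qquad(r\in p^{\Q},\ p^{-1}<r<1)
\]
are finite. These norms are submultiplicative and define its topology. If $\pi$ is an admissible Banach representation of $H$, there are $\ell_1,\dots,\ell_a\in(\pi^{\la})'$ such that $(\lambda_j)\mapsto\sum\ell_j\circ\lambda_j$ is a topological quotient map $D(H)^a\to(\pi^{\la})'$.

\item[(C)] (\cite[\S6.4]{Eme17}, \cite[Proposition 2.3.2]{Eme06b}.) The algebra $E[Y]$ is dense in $\sO(\widehat Y)$. Duality is an exact anti-equivalence between essentially admissible representations of $T_p$ and coherent sheaves on $\widehat T_p$. The quotient of an essentially admissible representation by a closed subrepresentation is essentially admissible.

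\item[(D)] (\cite[Theorem 0.5, Proposition 3.2.27]{Eme06a}.) If $\pi$ is an admissible Banach representation of $\wtG_p$, then $J_B(\pi^{\la})$ is an essentially admissible representation of $T_p$. It can be computed with $Y$ or with $t^{\Z}$ in place of $T_p$. That is, restriction identifies it with $\Phi(\pi)_{\fs}$, and also with the space of continuous $t$-equivariant linear maps $E\{\{t,t^{-1}\}\}\to\Phi(\pi)$. Here $E\{\{t,t^{-1}\}\}$ is the ring of rigid analytic functions on $\mathbb G_m$.
\end{itemize}

\section{Local results}\label{local}

Let $R$ be an affinoid $E$-algebra and $M$ a Banach $R$-module. Call a continuous $R$-linear endomorphism $u$ of $M$ \emph{compact} if, for every $j\geq1$, there are finitely many $m_i\in M$ with
\[
u(M^\circ)\subset\sum_iR^\circ m_i+p^jM^\circ .
\]
Scalar multiples of a compact endomorphism are compact. Let $M\langle z\rangle$ be the space of power series whose coefficients lie in $M$ and tend to $0$, with the supremum norm.

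\begin{lem}\label{closed range}
If $u$ is compact, then $1-zu:M\langle z\rangle\to M\langle z\rangle$ is a closed embedding.
\end{lem}

\begin{proof}
Put $L=M\langle z\rangle$. The map $1-zu$ preserves the lowest nonzero coefficient of a series, so it is injective. By the open mapping theorem it remains to show that its image is closed.

Choose $m_1,\dots,m_s$ as in the definition, for $j=1$, and consider
\[
f:L\oplus R\langle z\rangle^s\to L,\qquad f(x,a_1,\dots,a_s)=(1-zu)x+\sum a_im_i .
\]
Every element of $L^\circ$ is congruent modulo $pL^\circ$ to a polynomial $x$, and $x=(1-zu)x+zux$. Hence $L^\circ\subset f(\text{unit ball})+pL^\circ$. By successive approximation $f$ is surjective, so it is a topological quotient map. The preimage of $(1-zu)L$ under $f$ is $L\oplus\Lambda$ for some $R\langle z\rangle$-submodule $\Lambda\subset R\langle z\rangle^s$. Since $R\langle z\rangle$ is affinoid, $\Lambda$ is closed \cite[\S3.7.3]{BGR84}. Therefore $(1-zu)L$ is closed.
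\end{proof}

Let $\mathfrak g_0$ be the lattice of integral matrices in the Lie algebra of $\wtG_p$. Because the form is antidiagonal, $\mathfrak g_0$ is the direct sum of its strictly lower triangular, diagonal and strictly upper triangular parts. For $c\geq2$, the group $H=\exp(p^c\mathfrak g_0)$ is uniform, and is open and normal in $\wtG_0$. Exponentiating bases of the three parts of $p^c\mathfrak g_0$, in this order, gives an ordered basis $(g_i)$ of $H$. Accordingly we write $b^\alpha=b_-^\beta b_0^\gamma b_+^\delta$. We fix $c$ large, so that the following both hold.
\begin{itemize}
\item If $g_i$ is lower unipotent, then $t^{-1}g_it$ is a $p$-th power in $H$.
\item If $g_i$ is upper unipotent, then $t^{-1}g_it\in N_0$.
\end{itemize}
The first holds for every $c$, by the choice of $t$.

Let $\pi$ be an admissible Banach representation of $\wtG_p$, and let $W\subset\Phi(\pi)$ be a closed $T^+$-stable subspace. By (A) and (B), $W'$ is a quotient of $D(H)^a$, and the quotient seminorms $\|\cdot\|_r$ define its topology. Let $M_r$ be the Hausdorff completion of $W'$ for $\|\cdot\|_r$. Since $W$ is stable under $D(H\cap T_0)$, precomposition makes $M_r$ a Banach module over the affinoid algebra
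\[
R_r=\Bigl\{\sum c_\gamma b_0^\gamma:\ |c_\gamma|r^{|\gamma|}\to0\Bigr\}.
\]

\begin{lem}\label{compact}
The map $x\mapsto x\circ U$ on $W'$ is bounded for $\|\cdot\|_r$. It induces a compact endomorphism of the $R_r$-module $M_r$.
\end{lem}

\begin{proof}
We omit composition signs, and we write $C$ for constants independent of $x$ and $\beta$. Every $g\in H$ is a product of $p$-adic powers of the $g_i$, so $\|g-1\|_r\leq r$. By submultiplicativity, conjugation by $N_0$ does not increase $\|\cdot\|_r$. The binomial theorem gives $\|g^p-1\|_r\leq\theta r$ with $\theta=\max(p^{-1},r^{p-1})<1$. Hence
\begin{equation}\label{gain}
\|t^{-1}b_-^\beta t\|_r\leq(\theta r)^{|\beta|}.
\end{equation}

Let $x\in W'$ with $\|x\|_r\leq1$, and write $x=\sum_j\ell_j\lambda_j|_W$ with $\|\lambda_j\|_r\leq2$. For each of the finitely many coset representatives $\nu$ defining $U$, we have $\ell_j\lambda_j\nu=(\ell_j\nu)(\nu^{-1}\lambda_j\nu)$. Expressing the fixed forms $\ell_j\nu$ in terms of $\ell_1,\dots,\ell_a$, we get
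\[
xU=\sum_j\ell_j\mu_jt|_W\qquad\text{with }\mu_j\in D(H),\ \|\mu_j\|_r\leq C .
\]
Expand $\mu_j$ in the monomials $b_-^\beta b_0^\gamma b_+^\delta$. The upper unipotent $g_i$ fix $tW$ pointwise, so the monomials with $\delta\neq0$ contribute nothing. Since $b_0^\gamma$ commutes with $t$, what remains is
\[
xU=\sum_{j,\beta}m_{j\beta}\,a_{j\beta},\qquad m_{j\beta}=(\ell_jt)(t^{-1}b_-^\beta t)|_W,\quad a_{j\beta}\in D(H\cap T_0).
\]
Here $\|a_{j\beta}\|_r\leq Cr^{-|\beta|}$. The forms $m_{j\beta}$ do not depend on $x$, and $\|m_{j\beta}\|_r\leq C(\theta r)^{|\beta|}$ by \eqref{gain}. So the term indexed by $(j,\beta)$ has seminorm at most $C\theta^{|\beta|}$.

This proves boundedness. The induced endomorphism is $R_r$-linear because $U$ commutes with $T_0$. It is compact because the terms with large $|\beta|$ are small uniformly in $x$, while each of the finitely many other terms lies in the $R_r^\circ$-span of a fixed multiple of $m_{j\beta}$.
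\end{proof}

\section{Finite slope parts of quotients}\label{slope}

We keep $\pi$ and $W$ as in \S\ref{local}. Call a sequence $(v_k)_{k\geq0}$ in a space of compact type \emph{tempered} if $(p^{hk}v_k)$ is bounded for some integer $h\geq0$.

\begin{prop}\label{solve}
For every tempered sequence $(w_k)$ in $W$, there is a tempered sequence $(v_k)$ in $W$ with $v_k-Uv_{k+1}=w_k$ for all $k\geq0$.
\end{prop}

\begin{proof}
By (A) there are $h$, $r$ and $C$ with $|x(p^{hk}w_k)|\leq C\|x\|_r$ for all $x\in W'$ and all $k$. So $xz^k\mapsto x(p^{hk}w_k)$ defines a continuous linear form $\omega$ on $M_r\langle z\rangle$.

Let $u$ be the endomorphism of $M_r$ induced by $x\mapsto p^{-h}x\circ U$. By Lemmas \ref{closed range} and \ref{compact}, $1-zu$ is a closed embedding. The Hahn--Banach theorem gives a continuous linear form $\eta$ on $M_r\langle z\rangle$ with $\eta\circ(1-zu)=\omega$.

Since $W$ is reflexive, there are $v_k\in W$ with $\eta(xz^k)=x(p^{hk}v_k)$ for all $x\in W'$. The sequence $(p^{hk}v_k)$ is equicontinuous on $W'$, so $(v_k)$ is tempered. Evaluating $\eta\circ(1-zu)=\omega$ at $xz^k$ gives $x(v_k-Uv_{k+1})=x(w_k)$ for all $x$.
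\end{proof}

\begin{proof}[Proof of Theorem \ref{intro local}]
Put $V=\Phi(\pi)$ and write $Q=V/W$. Let $\phi:\sO(\widehat Y)\to Q$ be an element of $Q_{\fs}$, and put $q_k=\phi(t^{-k})$, so that $q_k=Uq_{k+1}$. By (A), $\phi$ factors through a Banach space, and there it is bounded by a multiple of the supremum norm on some affinoid in $\widehat Y$. The function $t^{-1}$ is bounded on that affinoid, so $(q_k)$ is tempered.

A bounded sequence in $Q$ is an equicontinuous sequence of forms on the subspace $Q'\subset V'$. By Hahn--Banach it lifts to a bounded sequence in $V$. Thus $(q_k)$ has a tempered lift $(y_k)$. The sequence $w_k=y_k-Uy_{k+1}$ is tempered and lies in $W$. Subtracting from $(y_k)$ the sequence given by Proposition \ref{solve}, we may assume that $y_k=Uy_{k+1}$ for all $k\geq0$.

Put $y_{-k}=U^ky_0$ for $k>0$. By Lemma \ref{compact} with $W=V$, the sequence $(y_{-k})$ is also tempered. Hence
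\[
\sum_{k\in\Z}c_kt^{-k}\longmapsto\sum_{k\in\Z}c_ky_k
\]
is a continuous $t$-equivariant map $E\{\{t,t^{-1}\}\}\to V$. By (D) it extends to an element of $V_{\fs}$. The image of this element in $Q_{\fs}$ agrees with $\phi$ on every $t^{-k}$ with $k\geq0$. It therefore agrees with $\phi$ on $Y$ by equivariance, and everywhere by density.

So $V_{\fs}\to Q_{\fs}$ is surjective. It is a topological quotient map by (A), and $Q_{\fs}$ is essentially admissible by (C) and (D).
\end{proof}

\begin{rem}\label{counter}
Some compactness is necessary here. It is asserted in \cite[Theorem 4.5]{Fu22} that $V\mapsto V_{\fs}$ is exact on all $Y^+$-representations of compact type. Take $V=E[x]$ with its finest locally convex topology, with $T_0$ acting trivially and $t$ acting as multiplication by $x$. By (A), an element of $V_{\fs}$ has finite dimensional image. This image is stable under $x$, so $V_{\fs}=0$. But the quotient $V/(x-1)V$ is the trivial representation, whose finite slope part is nonzero.
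\end{rem}

\section{Construction of the two eigenvarieties}\label{construction}

This section recalls the definitions of \cite[\S6, \S7]{Fu22}. Fix a neat level $\wtK=\wtG_0\wtK^p$ which is a product of local factors and is decomposed with respect to $P$ in the sense of \cite[\S2.1.2]{ACC23}. Put $K^p=\wtK^p\cap G(\A_{F^+}^{\infty,p})$. Let $\Sigma$ be a finite set of places, containing those above $p$, outside which $\wtK$ is the standard hyperspecial subgroup. Let $\TT$ be the abstract spherical Hecke algebra of $\wtG$ over $\cO$, away from $\Sigma$.

Let $\m$ be a maximal ideal of the big Hecke algebra of $G$ of tame level $K^p$. Thus $\m$ is an eigensystem occurring in the cohomology of $G$ with coefficients in $\F$, at a level which is pro-$p$ at $p$. Let $\wtm\subset\TT$ be its pullback under the Satake transform.

\subsection*{Three towers}
For a small compact open subgroup $K\subset\wtG_p$, or any open subgroup $K\subset\wtG_0$, consider the spaces
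\[
Z^1_K\subset Z_K\subset X_K .
\]
Here $X_K$ is the Borel--Serre compactification of the locally symmetric space of $\wtG$ of level $K\wtK^p$. The subspace
\[
Z_K=P(F^+)\backslash\bigl(X^P\times\wtG(\A_{F^+}^\infty)/K\wtK^p\bigr)
\]
is the Siegel stratum of its boundary $\partial X_K$, where $X^P$ is the symmetric space of $P$ \cite[\S3.1]{NT16}. Finally, $Z^1_K$ is the image of $X^P\times P(\A_{F^+}^{\infty,p})\wtG_p$, which is open and closed in $Z_K$. By the Iwasawa decomposition it is cut out by conditions at the places of $\Sigma$ not above $p$. So all three towers are stable under $\wtG_p$ and under the Hecke correspondences away from $\Sigma$.

For $\cX\in\{X,Z,Z^1\}$, the complex of completed singular cochains
\[
A^\bullet(\cX)=\varprojlim_j\varinjlim_KC^\bullet(\cX_K,\cO/p^j)
\]
has commuting actions of $\wtG_p$ and $\TT$. The space $\cX_{\wtG_0}$ is homotopy equivalent to a finite simplicial complex. Using simplicial cochains on its covers gives a bounded complex $S^\bullet(\cX)$, whose terms are finite sums of copies of the module $\cC(\wtG_0,\cO)$ of continuous functions. There is a $\wtG_0$-equivariant homotopy equivalence $S^\bullet(\cX)\leftrightarrows A^\bullet(\cX)$.

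Since $\wtG_p=P_p\wtG_0$, the tower $Z^1$ is induced from the tower of locally symmetric spaces of $P$. Explicitly, for $K$ normal in $\wtG_0$,
\[
Z^1_K=X^P_{K\wtK^p\cap P}\times^{P_0}(\wtG_0/K).
\]
Taking cochains identifies $S^\bullet(Z^1)[1/p]\leftrightarrows A^\bullet(Z^1)[1/p]$, up to equivariant homotopy equivalence, with Fu's pair
\[
\Ind_{P_0}^{\wtG_0}\pi_P(\wtK^p)\leftrightarrows\Ind_{P_p}^{\wtG_p}\widetilde\pi_P(\wtK^p)
\]
and its Hecke action. Likewise $S^\bullet(X)[1/p]$ is his complex $\Pi(\wtK^p)$. From now on we invert $p$ tacitly before applying $\Phi$.

\subsection*{Hecke actions}
Transport the elements of $\wtG_p$, the elements of $\TT$ and the restriction maps between the towers from $A^\bullet$ to $S^\bullet$. Since $\Phi S^\bullet$ is homotopy equivalent to $\Phi A^\bullet$, this gives commuting actions of $\TT$ and, by \eqref{hecke}, of $T^+$ on $H^*(\Phi S^\bullet(\cX))$. They act by continuous operators and commute with restriction.

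The $\wtG_0$-equivariant chain endomorphisms of $S^\bullet(\cX)$ form a profinite ring, and so do their homotopy classes. Let $\bT$ be the closure of the image of $\TT$ in the product of the three rings of homotopy classes. Its image in each factor is the big Hecke algebra of that tower.

The commutation relations extend from $\TT$ to $\bT$. To see this, fix $g\in\wtG_p$ and put $K_g=\wtG_0\cap g^{-1}\wtG_0g$. Consider the $\cO$-linear maps $f$ of a fixed degree between two of the complexes $S^\bullet$ which satisfy $fk=(gkg^{-1})f$ for $k\in K_g$. They are matrices over $\cO[[K_g]]$, so they form a compact set for pointwise convergence. Hence being null-homotopic through such a map is a closed condition. It follows that the restriction maps (for which $g=1$) and the transport of $g$ commute with $\bT$ up to homotopies of this kind. For $g\in T^+$, summing such a homotopy as in \eqref{hecke} shows that $U_g$ commutes with $\bT$ on $H^*(\Phi S^\bullet(\cX))$.

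The commutative profinite ring $\bT$ is a product of local rings. Let $e\in\bT$ be the idempotent of the factor belonging to $\wtm$, or $0$ if there is no such factor. If a chain map $\epsilon$ represents $e$, then $\lim_j\epsilon^{j!}$ is an idempotent chain map representing $e$. Its image is the localization $S^\bullet(\cX)_{\wtm}$. For every open subgroup $K\subset\wtG_0$ we have
\begin{equation}\label{finite level}
H^i\bigl((S^\bullet(\cX)_{\wtm}/\varpi)^K\bigr)=eH^i(\cX_K,\F)=H^i(\cX_K,\F)_{\wtm}.
\end{equation}

\subsection*{Eigenvarieties}
Let $J$ be an essentially admissible representation of $T_p$ with a commuting action of $\bT$, and let $\cM_J$ be the coherent sheaf dual to $J$. The eigenvariety $\sE(J)$ is the relative spectrum over $\widehat T_p$ of the $\sO_{\widehat T_p}$-subalgebra of $\mathcal End(\cM_J)$ generated by $\bT$. Write $H^d_h$ for cocycles modulo the closure of the coboundaries.

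\begin{df}\label{def}
Put $\cJ(\cX)=H^d_h\bigl(\Phi S^\bullet(\cX)_{\wtm}\bigr)_{\fs}$, and
\[
\sE^d_{\wtG}(\wtK^p,\wtm)=\sE(\cJ(X)),\qquad \sE^d(\Ind,G,K^p,\m)=\sE(\cJ(Z^1)).
\]
\end{df}

This is the definition of the localized Jacquet modules given in the discussions before \cite[Definitions 6.8 and 7.2]{Fu22}. In \cite[Proposition 4.9]{Fu22} such modules are also identified with the cohomology of a complex of finite slope parts; we neither use nor reprove that identification. We do not assume that $\cJ(X)$ and $\cJ(Z^1)$ are essentially admissible. This will come out of the proof.

\section{Application to the quasi-split unitary group}\label{application}

Let $I\subset\wtG_0$ be the subgroup of matrices which are upper triangular unipotent modulo $p$. It is open and pro-$p$, it contains $N_0$, and it is decomposed with respect to $P$.

\begin{lem}\label{minimal}
Let $C^\bullet$ be a bounded complex of $I$-representations, each term of which is a direct summand of a finite sum of copies of $\cC(I,\cO)$. Then $C^\bullet$ is $I$-equivariantly homotopy equivalent to a complex with terms $\cC(I,\cO)^{r_i}$, where $r_i=\dim_{\F}H^i((C^\bullet/\varpi)^I)$.
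\end{lem}

\begin{proof}
The endomorphism ring of $\cC(I,\cO)$ is the Iwasawa algebra $\cO[[I]]$ \cite[\S2]{ST02a}. It is local, and it acts on $(\cC(I,\cO)/\varpi)^I=\F$ through its residue field. So each term of $C^\bullet$ is a sum of copies of $\cC(I,\cO)$, and the differentials are matrices over $\cO[[I]]$. If some entry is a unit, row and column operations split off a contractible summand $\cC(I,\cO)\xrightarrow{\sim}\cC(I,\cO)$. After finitely many such steps no entry is a unit. The differentials of $(C^\bullet/\varpi)^I$ are then zero, which gives the stated ranks.
\end{proof}

We now impose the hypotheses of \cite[Theorem 1.1]{CS24}, which are as follows. The field $F$ contains an imaginary quadratic field, and $F^+\neq\Q$. The semisimple Galois representation $\overline\rho_{\wtm}$ over $\overline{\F}_p$ has length at most $2$. There is a prime $l\neq p$, totally split in $F$, such that at each place above $l$ the representation $\overline\rho_{\wtm}$ is unramified and its Frobenius eigenvalues satisfy $\alpha_i\neq l\alpha_j$ for $i\neq j$.

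We have $\overline\rho_{\wtm}\cong\overline\rho_{\m}\oplus\overline\rho_{\m}^{\,c,\vee}(1-2n)$ by the formula for the Satake transform \cite[\S5]{NT16}. The bound on the length therefore forces $\overline\rho_{\m}$ to be absolutely irreducible, that is, $\m$ is non-Eisenstein. Our arithmetic inputs are the following.

\begin{itemize}
\item[(E)] (\cite[Theorem 1.1]{CS24}.) We have $H^i(X_I,\F)_{\wtm}=0$ for $i<d$. The compactly supported cohomology $H^i(X_I,\partial X_I;\F)_{\wtm}$ vanishes for $i>d$.
\item[(F)] (\cite[Theorem 2.4.2]{ACC23}.) Since $\m$ is non-Eisenstein, the inclusion $Z_I\subset\partial X_I$ induces an isomorphism on $H^*(-,\F)_{\wtm}$.
\end{itemize}
It does no harm if these results are stated for a smaller Hecke algebra, as in \cite{CS24}, since their conclusions survive further localization.

Put $\pi=H^d(S^\bullet(X)_{\wtm})[1/p]$. This is the $\wtm$-summand of the middle degree completed cohomology of $\wtG$. It is an admissible Banach representation of $\wtG_p$ \cite[\S2]{Eme06b}, with a commuting action of $\bT$.

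\begin{prop}\label{global}
In the diagram of continuous maps, equivariant for $T^+$ and $\bT$,
\[
\Phi(\pi)\longleftarrow H^d\bigl(\Phi S^\bullet(X)_{\wtm}\bigr)\longrightarrow H^d\bigl(\Phi S^\bullet(Z^1)_{\wtm}\bigr),
\]
the left arrow is a topological isomorphism and the right arrow is surjective.
\end{prop}

\begin{proof}
The left arrow sends a cocycle to its class in $\pi$, and the right arrow is restriction. Both are equivariant by \S\ref{construction}. The two assertions do not involve the Hecke actions, so we may test them after $I$-equivariant homotopy equivalences.

By (E), \eqref{finite level} and Lemma \ref{minimal}, $S^\bullet(X)_{\wtm}$ is homotopy equivalent to a complex which vanishes in degrees below $d$. For such a complex $H^d$ is a kernel, and $\Phi$ commutes with kernels. This proves the first assertion.

Let $C^\bullet$ be the cone of $S^\bullet(X)_{\wtm}\to S^\bullet(Z)_{\wtm}$. By (E) and (F), the map $H^i(X_I,\F)_{\wtm}\to H^i(Z_I,\F)_{\wtm}$ is surjective for $i=d$ and injective for $i=d+1$. By \eqref{finite level}, this says that $H^d((C^\bullet/\varpi)^I)=0$. By Lemma \ref{minimal}, $C^\bullet$ is homotopy equivalent to a complex whose term in degree $d$ is zero. As $\Phi$ is additive, it preserves homotopies and cones. Hence $H^d(\Phi C^\bullet)=0$, and
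\[
H^d\bigl(\Phi S^\bullet(X)_{\wtm}\bigr)\to H^d\bigl(\Phi S^\bullet(Z)_{\wtm}\bigr)
\]
is surjective. Finally, $Z^1$ is open and closed in $Z$, so restriction from $Z$ to $Z^1$ is the projection onto a direct summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{global} and (D), $\cJ(X)=J_B(\pi^{\la})$, which is essentially admissible. By Proposition \ref{global} and (A), $H^d_h(\Phi S^\bullet(Z^1)_{\wtm})$ is the quotient of $\Phi(\pi)$ by a closed subspace stable under $T^+$ and $\bT$. Theorem \ref{intro local} shows that $\cJ(Z^1)$ is essentially admissible, and that the $T_p$- and $\bT$-equivariant map
\[
\cJ(X)\to\cJ(Z^1)
\]
is surjective. In particular $\bT$ acts on both sides through the big Hecke algebra of $\wtG$.

By (C), $\cM_{\cJ(Z^1)}$ is a $\bT$-stable subsheaf of $\cM_{\cJ(X)}$. Restriction of endomorphisms maps the $\sO_{\widehat T_p}$-algebra generated by $\bT$ on $\cM_{\cJ(X)}$ onto the one generated by $\bT$ on $\cM_{\cJ(Z^1)}$. On relative spectra, this surjection is the required closed embedding.
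\end{proof}

\begin{thebibliography}{Eme06b}

\bibitem[ACC+23]{ACC23} P.~Allen, F.~Calegari, A.~Caraiani, T.~Gee, D.~Helm, B.~Le Hung, J.~Newton, P.~Scholze, R.~Taylor and J.~Thorne, \emph{Potential automorphy over CM fields}, Ann. of Math. \textbf{197} (2023), 897--1113.

\bibitem[BGR84]{BGR84} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[CS24]{CS24} A.~Caraiani and P.~Scholze, \emph{On the generic part of the cohomology of non-compact unitary Shimura varieties}, Ann. of Math. \textbf{199} (2024), 483--590.

\bibitem[Eme06a]{Eme06a} M.~Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006), 775--839.

\bibitem[Eme06b]{Eme06b} M.~Emerton, \emph{On the interpolation of systems of eigenvalues attached to automorphic Hecke eigenforms}, Invent. Math. \textbf{164} (2006), 1--84.

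\bibitem[Eme17]{Eme17} M.~Emerton, \emph{Locally analytic vectors in representations of locally $p$-adic analytic groups}, Mem. Amer. Math. Soc. \textbf{248} (2017).

\bibitem[Fu22]{Fu22} W.~Fu, \emph{A derived construction of eigenvarieties}, arXiv:2110.04797, version of October 2022.

\bibitem[GN22]{GN22} T.~Gee and J.~Newton, \emph{Patching and the completed homology of locally symmetric spaces}, J. Inst. Math. Jussieu \textbf{21} (2022), 395--458.

\bibitem[Han17]{Han17} D.~Hansen, \emph{Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality}, J. Reine Angew. Math. \textbf{730} (2017), 1--64.

\bibitem[JN19]{JN19} C.~Johansson and J.~Newton, \emph{Extended eigenvarieties for overconvergent cohomology}, Algebra Number Theory \textbf{13} (2019), 93--158.

\bibitem[KT17]{KT17} C.~Khare and J.~Thorne, \emph{Potential automorphy and the Leopoldt conjecture}, Amer. J. Math. \textbf{139} (2017), 1205--1273.

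\bibitem[McD25]{McD25} V.~McDonald, \emph{Eigenvarieties over CM fields and trianguline representations}, arXiv:2504.18319.

\bibitem[NT16]{NT16} J.~Newton and J.~Thorne, \emph{Torsion Galois representations over CM fields and Hecke algebras in the derived category}, Forum Math. Sigma \textbf{4} (2016), e21.

\bibitem[Sch02]{Sch02} P.~Schneider, \emph{Nonarchimedean functional analysis}, Springer, 2002.

\bibitem[Ser62]{Ser62} J.-P.~Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES \textbf{12} (1962), 69--85.

\bibitem[ST02a]{ST02a} P.~Schneider and J.~Teitelbaum, \emph{Banach space representations and Iwasawa theory}, Israel J. Math. \textbf{127} (2002), 359--380.

\bibitem[ST02b]{ST02b} P.~Schneider and J.~Teitelbaum, \emph{Locally analytic distributions and $p$-adic representation theory, with applications to $\GL_2$}, J. Amer. Math. Soc. \textbf{15} (2002), 443--468.

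\bibitem[ST03]{ST03} P.~Schneider and J.~Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. \textbf{153} (2003), 145--196.

\bibitem[Tar22]{Tar22} G.~Tarrach, \emph{$S$-arithmetic (co)homology and $p$-adic automorphic forms}, arXiv:2207.04554.

\bibitem[Urb11]{Urb11} E.~Urban, \emph{Eigenvarieties for reductive groups}, Ann. of Math. \textbf{174} (2011), 1685--1784.

\end{thebibliography}

\end{document}
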